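\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Cr}[Te]{Corollary}
\newtheorem{Lm}[Te]{Lemma}
\theoremstyle{definition}
\newtheorem{Df}[Te]{Definition}
\newtheorem{Rm}[Te]{Remark}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\me}{\mathfrak{e}}
\newcommand{\ot}{\otimes}
\newcommand{\cupk}{\underset{K}{\smile}}
\newcommand{\capk}{\underset{K}{\frown}}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\ev}{ev}

\title{Poincar\'e Van den Bergh duality in the Koszul calculus\\ of quadratic quiver algebras}
\author{Claude}
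\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the quadratic quiver algebras whose Koszul calculus has a Poincar\'e Van den Bergh duality: they are those whose quadratic dual is graded symmetric. A mere equality of dimensions between Koszul cohomology and homology already implies a duality of DG bimodules, so that every Kc-Calabi-Yau algebra is strong. We prove in all dimensions the conjecture of Berger and Taillefer that an algebra which is $n$-Calabi-Yau and $n$-Kc-Calabi-Yau is Koszul, and we show that homological smoothness cannot replace the first hypothesis. For finitely generated algebras, we prove the Koszul Poincar\'e lemma conjectured by Berger, Lambre and Solotar. Finally, we show that the Koszul cup product is not graded commutative in general.
\end{abstract}

\section{Introduction}

The Koszul calculus of a quadratic algebra $A$ is built like its Hochschild calculus, with the Koszul bimodule complex $K(A)$ in place of the bar resolution. It brings new information when $A$ is not Koszul, as happens for the preprojective algebras of most Dynkin graphs. Our subject is the duality between the Koszul cohomology $\HK^\bullet(A,M)$ and the Koszul homology $\HK_\bullet(A,M)$ with coefficients in a bimodule $M$. The theory has developed as follows.

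1) Berger, Lambre and Solotar~\cite{bls} introduced Koszul calculus and its higher version. They proved that, in characteristic zero, the higher Koszul homology of a Koszul algebra vanishes in positive degrees, and they conjectured the converse. They left open the graded commutativity of the Koszul cup product.

2) Berger and Taillefer~\cite{bt} extended the calculus to quivers. Their main theorem is an isomorphism of $\HK^\bullet(A)$-bimodules $\HK^\bullet(A,M)\cong\HK_{2-\bullet}(A,M)$, together with its higher analogue, for the preprojective algebra of a connected graph other than $\mathrm A_1$ and $\mathrm A_2$. This led them to define \emph{Kc-Calabi-Yau} algebras of dimension $n$. For these they obtained a duality of vector spaces. They obtained a duality of bimodules for $M=A$, assuming a \emph{strong} Kc-Calabi-Yau property and the existence of certain derived functors.

3) Berger and Solotar~\cite{bs} reduced the graded symmetry of the Koszul cap product to the graded commutativity of the cup product, and recorded both questions as open.

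4) Berger and Maillard~\cite{bm} proved that the derived functors in 2) exist. Their duality theorem still assumes the strong property, which they verified for polynomial algebras.

Our main result replaces the preprojective algebras by a necessary and sufficient condition, valid in any dimension and over any field $\ff$. We denote by $\tilde A$ the DG algebra of Koszul cochains with coefficients in $A$. The other terms are defined in Section~\ref{sec:setup}.

\begin{Te}\label{main}
Let $A$ be a quadratic algebra over a finite quiver and let $n\geq0$. The following are equivalent.
\begin{enumerate}[\itshape(i)]
\item $\dim\HK^p(A,M)=\dim\HK_{n-p}(A,M)$ for all $p\in\zz$ and all finite dimensional $A$-bimodules $M$.
\item The quadratic dual $A^!$ is graded symmetric of degree $n$.
\item $K(A)$ has length $n$, and there is a Koszul $n$-cycle $\omega$ such that, for every $A$-bimodule $M$, the map $\theta_M=\omega\capk-$ is an isomorphism of DG $\tilde A$-bimodules, of degree $-n$, from the Koszul cochains to the Koszul chains with coefficients in $M$.
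\item $A$ is strong Kc-Calabi-Yau of dimension $n$.
\item $A$ is Kc-Calabi-Yau of dimension $n$.
\end{enumerate}
When they hold, $\theta_M$ induces, for every $M$, isomorphisms
\[\HK^\bullet(A,M)\cong\HK_{n-\bullet}(A,M)\quad\text{and}\quad\HK^\bullet_{hi}(A,M)\cong\HK^{hi}_{n-\bullet}(A,M)\]
of $\HK^\bullet(A)$-bimodules and of $\HK_{hi}^\bullet(A)$-bimodules respectively.
\end{Te}

For Koszul algebras, the link between duality and the Frobenius property of $A^!$ is classical~\cite{smith,vdb:pot}, and it has versions for DG coalgebras~\cite{hr,bcl}. Self-dual complexes attached to superpotentials appear in~\cite[Lemma 6.4]{bsw}. Our proof that \textit{(ii)} implies \textit{(iii)} combines this idea with the computation of~\cite[Theorem 4.4]{bt}. The main point of Theorem~\ref{main} is that the numerical condition \textit{(i)} implies all the others, with no Koszulity and no naturality assumed. In dimension $2$, we obtain a converse to the theorem of Berger and Taillefer.

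\begin{Cr}\label{dim2}
Let $A$ be a quadratic algebra over a connected quiver $\Q$. Assume that $\car\ff\neq2$ or that $\Q$ has no loop. Then $A$ is Kc-Calabi-Yau of dimension $2$ if and only if it is the preprojective algebra of a connected graph other than $\mathrm A_1$ and $\mathrm A_2$.
\end{Cr}

We next compare the Kc-Calabi-Yau property with Ginzburg's Calabi-Yau property~\cite{vg}. Part \textit{(i)} below is~\cite[Conjecture 5.6]{bt}, proved there for $n\leq3$. Part \textit{(ii)} shows that its natural strengthening is false.

\begin{Te}\label{cy}
\begin{enumerate}[\itshape(i)]
\item A quadratic quiver algebra which is $n$-Calabi-Yau and $n$-Kc-Calabi-Yau is Koszul.
\item Over any field, there is a $5$-Kc-Calabi-Yau algebra with one vertex which is homologically smooth, of global dimension $5$, and not Koszul.
\end{enumerate}
\end{Te}

Koszulity can also be read from the higher calculus. The following statement settles~\cite[Conjecture 6.5]{bls} for finitely generated algebras.

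\begin{Te}\label{poincare}
Let $A$ be a quadratic algebra over a finite quiver with one vertex. If $\HK_p^{hi}(A)=0$ for all $p\geq2$, then $A$ is Koszul. Therefore, in characteristic zero, $A$ is Koszul if and only if $\HK^{hi}_p(A)=0$ for all $p>0$.
\end{Te}

Lastly, the Koszul products of a preprojective algebra are graded symmetric for all coefficients~\cite[Corollary 4.3]{bt}. We find the exact range of dimensions in which this persists, and we answer the questions of~\cite{bls,bs} in the negative.

\begin{Te}\label{sym}
\begin{enumerate}[\itshape(i)]
\item If $A$ is $n$-Kc-Calabi-Yau with $n\leq3$, the $\HK^\bullet(A)$-bimodules $\HK^\bullet(A,M)$ and $\HK_\bullet(A,M)$ are graded symmetric for all $M$. Over any field, this fails in every dimension $n\geq4$.
\item Over any field, there is a quadratic algebra $A$ with one vertex such that $\HK^\bullet(A)$ is not graded commutative.
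\item If $A$ is $n$-Kc-Calabi-Yau with $n\leq5$, then $\HK^\bullet(A)$ is graded commutative. If $\car\ff\neq2$, this fails in every dimension $n\geq8$.
\end{enumerate}
\end{Te}

Part \textit{(iii)} is incomplete: we do not decide the dimensions $6$ and $7$, nor the dimensions $n\geq6$ in characteristic $2$.

Section~\ref{sec:setup} fixes the notation and introduces volume forms. Theorem~\ref{main} and Corollary~\ref{dim2} are proved in Section~\ref{sec:duality}, Theorems~\ref{cy} and~\ref{poincare} in Section~\ref{sec:koszul}, and Theorem~\ref{sym} in Section~\ref{sec:sym}.

\section{Koszul calculus and volume forms}\label{sec:setup}

\subsection{Setup}

We use the conventions of~\cite[Section 2]{bt}. Let $\Q$ be a finite non-empty quiver, $k=\ff\Q_0$ with idempotents $e_i$, and $V=\ff\Q_1$. Let $A=T_k(V)/(R)$, where $R$ is a sub-$k$-bimodule of $V\ot_kV$. Path length defines the \emph{weight} grading, and $A_+$ is the ideal of positive weight. Unadorned tensor products, duals and dimensions are over $\ff$. Set $W_0=k$, $W_1=V$, $W_p=0$ for $p<0$, and
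\[W_p=\bigcap_{i+2+j=p}V^{\ot_ki}\ot_kR\ot_kV^{\ot_kj}\quad\text{for }p\geq2.\]
An element of $W_p$ is written $x_1\dots x_p$, a sum of such products being understood. The complex $K(A)$ has terms $A\ot_kW_p\ot_kA$ and differential
\[d(a\ot x_1\dots x_p\ot a')=ax_1\ot x_2\dots x_p\ot a'+(-1)^pa\ot x_1\dots x_{p-1}\ot x_pa'.\]
For an $A$-bimodule $M$, the spaces $\HK^\bullet(A,M)$ and $\HK_\bullet(A,M)$ are the (co)homology of $C^p(M)=\Hom_{k^e}(W_p,M)$ and $C_p(M)=M\ot_{k^e}W_p$, with
\begin{align*}
b_K(f)(x_1\dots x_{p+1})&=f(x_1\dots x_p)x_{p+1}-(-1)^px_1f(x_2\dots x_{p+1}),\\
b^K(m\ot x_1\dots x_p)&=mx_1\ot x_2\dots x_p+(-1)^px_pm\ot x_1\dots x_{p-1}.
\end{align*}
For a $p$-cochain $f$, a $q$-cochain $g$ and a $q$-chain $z=m\ot x_1\dots x_q$, the products are
\begin{align*}
(f\cupk g)(x_1\dots x_{p+q})&=(-1)^{pq}f(x_1\dots x_p)\ot_Ag(x_{p+1}\dots x_{p+q}),\\
f\capk z&=(-1)^{(q-p)p}(f(x_{q-p+1}\dots x_q)\ot_Am)\ot x_1\dots x_{q-p},\\
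z\capk f&=(-1)^{pq}(m\ot_Af(x_1\dots x_p))\ot x_{p+1}\dots x_q.
\end{align*}
They satisfy all the associativity relations, and they make $C^\bullet(M)$ and $C_\bullet(M)$ into DG bimodules over $\tilde A=C^\bullet(A)$. Let $\me_A\in C^1(A)$ be the inclusion of $V$ in $A$. In terms of graded commutators,
\begin{equation}\label{fund}
b_K=-[\me_A,-]_{\smile},\qquad b^K=-[\me_A,-]_{\frown}.
\end{equation}
The higher spaces $\HK^\bullet_{hi}(A,M)$ and $\HK_\bullet^{hi}(A,M)$ are the (co)homology of $\HK^\bullet(A,M)$ and $\HK_\bullet(A,M)$ for the left action of $\me_A$. We omit $M$ when $M=A$.

The algebra $A$ is \emph{$n$-Kc-Calabi-Yau} if $K(A)$ has length $n$ and
\begin{equation}\label{kcy}
\RHom_{A^e}(K(A),A^e)\cong K(A)[-n]
\end{equation}
in the bounded derived category of $A$-bimodules. It is \emph{strong} $n$-Kc-Calabi-Yau if \eqref{kcy} holds in the bounded derived category of DG $\tilde A$-bimodules in $A$-bimodules~\cite[Definition 1.4]{bm}. It is \emph{$n$-Calabi-Yau} if it is homologically smooth and $\RHom_{A^e}(A,A^e)\cong A[-n]$. None of these isomorphisms is assumed to respect the weight.

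\subsection{Volume forms}

We realise the quadratic dual as $A^!=\bigoplus_pW_p^*$, with
\[\langle\xi\eta,x_1\dots x_{p+q}\rangle=\langle\xi,x_1\dots x_p\rangle\langle\eta,x_{p+1}\dots x_{p+q}\rangle.\]
Here $W_p\ot_kW_q$ is identified with $\bigoplus_iW_pe_i\ot e_iW_q$. The algebra $A^!$ is generated by idempotents, still denoted by $e_i$, and by the basis $(x^\vee)_{x\in\Q_1}$ of $V^*$ dual to the arrows. Its space of relations is $R^\perp$.

\begin{Df}
A \emph{volume form of degree $n$} of $A$ is an element $\omega\in W_n$ such that, for all $p\in\zz$,
\begin{enumerate}[(V1)]
\item $\langle\xi\eta,\omega\rangle=(-1)^{p(n-p)}\langle\eta\xi,\omega\rangle$ for $\xi\in A^!_p$ and $\eta\in A^!_{n-p}$;
\item the pairing $(\xi,\eta)\mapsto\langle\xi\eta,\omega\rangle$ on $A^!_p\times A^!_{n-p}$ is perfect.
\end{enumerate}
If a volume form of degree $n$ exists, we say that $A^!$ is \emph{graded symmetric of degree $n$}.
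\end{Df}

Condition (V2) implies that $\dim W_n=|\Q_0|$ and that $W_p=0$ for $p>n$. It is enough to check (V1) for $p=0$ and $p=1$. So, for $n\geq1$, it says that $\omega=x_1\dots x_n$ is a combination of closed paths and that
\begin{equation}\label{rot}
x_nx_1\dots x_{n-1}=(-1)^{n-1}x_1\dots x_n.
\end{equation}
For a combination of closed paths, \eqref{rot} means exactly that $1\ot\omega\in C_n(A)$ is a cycle. We denote this cycle by $\omega$ too.

For the preprojective algebra of a connected graph other than $\mathrm A_1$ and $\mathrm A_2$, one has $W_3=0$ by~\cite[Theorem 4.2]{bt}, so the sum $\sum_a(aa^*-a^*a)$ of the defining relations is a volume form of degree $2$. For $\ff[x]$, the element $x$ is a volume form of degree $1$.

\subsection{Tensor products and coverings}\label{constr}

Two constructions will provide our examples. In both, the algebras carry an auxiliary grading in which the vertices have degree $0$ and the arrows are homogeneous.

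\begin{Lm}\label{tensor}
For $1\leq j\leq r$, let $\Lambda_j$ be a $\zz/2$-graded quadratic algebra with a volume form $\omega_j$ of degree $n_j$ and parity $\delta_j$. Let $(c_{jl})$ be a symmetric matrix over $\zz/2$ with zero diagonal, such that $\sum_lc_{jl}\delta_l=0$ for all $j$. Let $A=\Lambda_1\ot\dots\ot\Lambda_r$, where $ab=(-1)^{c_{jl}|a||b|}ba$ for $a\in\Lambda_j$, $b\in\Lambda_l$ and $j\neq l$. Then $A$ has a volume form of degree $\sum_jn_j$.
\end{Lm}

\begin{proof}
The algebra $A$ is quadratic. Comparing presentations shows that $A^!=\Lambda_1^!\ot\dots\ot\Lambda_r^!$, where elements $\xi\in\Lambda_j^!$ and $\eta\in\Lambda_l^!$ of degrees $p$ and $q$, with $j\neq l$, commute up to $(-1)^{pq+c_{jl}|\xi||\eta|}$. The linear form $\omega=\bigotimes_j\omega_j$ on $A^!$ satisfies (V2). Let $\xi=\xi_1\cdots\xi_r$ and $\eta=\eta_1\cdots\eta_r$ be homogeneous, with complementary degrees and parities in each factor. Then (V1) holds up to the sign with exponent
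\[\sum_{j,l}c_{jl}|\xi_j||\eta_l|=\sum_{j,l}c_{jl}|\xi_j|\delta_l+\sum_{j,l}c_{jl}|\xi_j||\xi_l|,\]
and both sums vanish in $\zz/2$.
\end{proof}

For an ordinary tensor product, where all $c_{jl}=0$, the Koszul complex and the DG algebra $\tilde A$ are the tensor products of those of the factors.

Now let $A$ be graded by a finite abelian group $\Gamma$. For a $\Gamma$-graded $k$-bimodule $N$, define a bimodule $\hat N$ over $\ff(\Q_0\times\Gamma)$ by
\[e_{(i,s)}\hat Ne_{(j,s')}=(e_iNe_j)_{s-s'}.\]
This functor is exact and commutes with tensor products. So the \emph{covering} $\hat A$ is quadratic, and its spaces $W_p$ and its Koszul complex are the images of those of $A$. If $A$ has a volume form of $\Gamma$-degree $0$, then the sum of its lifts is a volume form of $\hat A$.

\section{The duality theorem}\label{sec:duality}

\subsection{From a volume form to the duality}

\begin{Po}\label{theta}
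Let $\omega$ be a volume form of degree $n$. For every $A$-bimodule $M$, the map $\theta_M:C^p(M)\to C_{n-p}(M)$, $f\mapsto\omega\capk f$, is bijective and natural in $M$. For $f\in C^p(M)$ and $g\in C^q(N)$, we have
\begin{gather}
\theta_{M\ot_AN}(f\cupk g)=\theta_M(f)\capk g=(-1)^{np}f\capk\theta_N(g),\label{lin}\\
\theta_M\circ b_K=(-1)^n\,b^K\circ\theta_M.\label{chain}
\end{gather}
\end{Po}

\begin{proof}
Writing $\omega=x_1\dots x_n$, we have $\theta_M(f)=(-1)^{np}f(x_1\dots x_p)\ot x_{p+1}\dots x_n$, which is natural in $M$. Consider the decompositions
\[C^p(M)=\bigoplus_{i,j}e_iMe_j\ot(e_iW_pe_j)^*,\qquad C_{n-p}(M)=\bigoplus_{i,j}e_iMe_j\ot e_jW_{n-p}e_i.\]
Up to sign, $\theta_M$ is induced by the contractions $(e_iW_pe_j)^*\to e_jW_{n-p}e_i$ with $\omega$. These are bijective by (V2).

By \eqref{rot}, moving the last $p$ letters of $\omega$ to the front multiplies it by $(-1)^{p(n-1)}$. Since $(n-p)p+p(n-1)$ is even, we get
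\[f\capk\omega=f(x_1\dots x_p)\ot x_{p+1}\dots x_n=(-1)^{np}\,\omega\capk f.\]
Associativity now gives
\[\omega\capk(f\cupk g)=(\omega\capk f)\capk g=(-1)^{np}(f\capk\omega)\capk g=(-1)^{np}f\capk(\omega\capk g),\]
which is \eqref{lin}. Finally, by \eqref{fund} and \eqref{lin},
\[\theta_M(b_Kf)=-(-1)^n\me_A\capk\theta_M(f)+(-1)^p\theta_M(f)\capk\me_A=(-1)^nb^K\theta_M(f).\qedhere\]
\end{proof}

\subsection{From the dimensions to a volume form}

\begin{Po}\label{numerical}
If condition \textit{(i)} of Theorem~\ref{main} holds, then $A$ has a volume form of degree $n$. It is unique up to a non-zero scalar on each connected component of $\Q$.
\end{Po}

\begin{proof}
We apply \textit{(i)} to three kinds of bimodules.

\emph{Step 1.} Let $M$ be the one dimensional bimodule with $M=e_iMe_j$ on which $A_+$ acts by zero. The differentials vanish, so
\[\dim e_iW_pe_j=\dim e_jW_{n-p}e_i\quad\text{for all }p,i,j.\]
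Thus $W_p=0$ for $p>n$, and $W_n$ has a basis $(\omega_i)_{i\in\Q_0}$ with $\omega_i\in e_iW_ne_i$. If $n=0$ we are done, so let $n\geq1$.

It also follows that $\dim C^p(M)=\dim C_{n-p}(M)$ for every finite dimensional $M$. By \textit{(i)} and induction on $p$, we obtain
\begin{equation}\label{rank}
\operatorname{rank}\bigl(b_K:C^p(M)\to C^{p+1}(M)\bigr)=\operatorname{rank}\bigl(b^K:C_{n-p}(M)\to C_{n-p-1}(M)\bigr).
\end{equation}

\emph{Step 2.} Put $\bar A=A/A_+^2=k\oplus V$. Let $M=\bar A\ot k$, where $A$ acts on the left on $\bar A$, and on the right on $k=A/A_+$. Then $C_q(M)\cong W_q\ot_k\bar A$. The differential vanishes on $W_q\ot_kV$. On $W_q\ot_kk$ it is, up to sign, the inclusion of $W_q$ in $W_{q-1}\ot_kV$. So its rank is $\dim W_q$ for $q\geq1$.

On the other hand, $C^p(M)$ is the space of left $k$-linear maps $W_p\to\bar A$. The differential vanishes on the maps with values in $V$. The maps with values in $k$ form a copy of $A_p^!$, on which the differential is $\xi\mapsto\pm(x^\vee\xi)_{x\in\Q_1}$. For $0\leq p<n$, equality \eqref{rank} shows that this last map has rank $\dim W_{n-p}=\dim A^!_p$, so it is injective.

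Iterating, for each non-zero $\xi\in A^!_p$ we find $\eta\in A^!_{n-p}$ with $\eta\xi\neq0$. Multiplying $\eta$ on the left by a suitable $e_i$, we can assume that $\eta\xi$ is a non-zero element of $e_iA^!_ne_i$. As $\dim A^!_p=\dim A^!_{n-p}$, we conclude that $\sum_i\lambda_i\omega_i$ satisfies (V2) whenever all the scalars $\lambda_i$ are non-zero.

\emph{Step 3.} Let $M=\bar A$ with its natural bimodule structure, and let $c$ be the number of connected components of $\Q$. On $C^0(M)=\bigoplus_ie_i\bar Ae_i$, the differential vanishes on the loops, and its kernel in $k$ has dimension $c$. Its rank is therefore $|\Q_0|-c$. On $C_n(M)=\bigoplus_ie_i\bar Ae_i\ot\omega_i$, the differential vanishes on the terms involving loops, and its kernel in $k\ot_{k^e}W_n\cong W_n$ is the space $Z$ of solutions of \eqref{rot}. By \eqref{rank}, $\dim Z=c$.

Let $\sum_i\lambda_i\omega_i\in Z$ and let $x\in e_iVe_j$ be an arrow. For all $\xi\in e_jA^!_{n-1}e_i$, we have
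\[\lambda_i\langle x^\vee\xi,\omega_i\rangle=(-1)^{n-1}\lambda_j\langle\xi x^\vee,\omega_j\rangle.\]
By Step 2, neither bracket vanishes for all $\xi$. Hence $\lambda_i\neq0$ if and only if $\lambda_j\neq0$. Now $Z$ is the direct sum of its subspaces supported on the $c$ components, and we have just shown that each of them has dimension at most $1$. So each has dimension $1$, and the sum of their generators has all its coefficients $\lambda_i$ non-zero. This sum is a volume form, and uniqueness follows as well.
\end{proof}

\subsection{Proof of the duality theorem, and low dimensions}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{numerical} gives \textit{(i)}$\Rightarrow$\textit{(ii)}. Proposition~\ref{theta} gives \textit{(ii)}$\Rightarrow$\textit{(iii)}, the signs in \eqref{lin} and \eqref{chain} being those of a morphism of degree $-n$.

Assume \textit{(iii)}, and take $M=A^e$ with its outer bimodule structure. By naturality, $\theta_{A^e}$ is linear for the inner structure. Moreover $C_\bullet(A^e)\cong K(A)$ as DG $\tilde A$-bimodules in $A$-bimodules~\cite[Subsection 3.3]{bt}. So $\theta_{A^e}$ is an isomorphism of such objects from $\Hom_{A^e}(K(A),A^e)$ to $K(A)[-n]$. For every quadratic quiver algebra, $\Hom_{A^e}(K(A),A^e)$ and $\RHom_{A^e}(K(A),A^e)$ are isomorphic in the derived category of these objects; this is proved in~\cite{bm}, where it is stated before Theorem 1.7. Hence \textit{(iv)} holds.

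Forgetting the action of $\tilde A$ gives \textit{(iv)}$\Rightarrow$\textit{(v)}. Applying $M\ot^L_{A^e}-$ to \eqref{kcy} gives \textit{(v)}$\Rightarrow$\textit{(i)}, as in~\cite[Theorem 5.5]{bt}.

Finally, $H(\theta_M)$ is an isomorphism of $\HK^\bullet(A)$-bimodules by \eqref{lin}. In particular it commutes with the left action of $\me_A$ up to the sign $(-1)^n$, so it induces the stated isomorphism of higher spaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dim2}]
Let $\omega$ be a volume form of degree $2$. It defines a non-degenerate skew-symmetric form on $V^*$, which pairs $(e_iVe_j)^*$ with $(e_jVe_i)^*$. Choose dual bases of these spaces for $i\neq j$. Choose a symplectic basis for $i=j$, which is possible under our hypothesis. In the corresponding basis of $V$, the quiver is the double of a connected quiver and $\omega=\sum_a(aa^*-a^*a)$. By (V2), the space $R=W_2$ is spanned by the $e_i\omega$. So $A$ is a preprojective algebra. The graphs $\mathrm A_1$ and $\mathrm A_2$ are excluded because $K(A)$ then has length $0$ and infinite length respectively. The converse is proved in~\cite{bt}.
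\end{proof}

\begin{Rm}
In degree $1$, the existence of a volume form forces $R=0$ and exactly one loop at each vertex, with no other arrow. So the $1$-Kc-Calabi-Yau algebras are the finite products of copies of $\ff[x]$. In every dimension $n\geq2$ there are non-Koszul examples, obtained by tensoring the preprojective algebra of type $\mathrm A_3$ with a polynomial algebra.
\end{Rm}

\section{Criteria for Koszulity}\label{sec:koszul}

Let $P(A)$ be the minimal graded projective bimodule resolution of $A$, with terms $A\ot_kE_p\ot_kA$. We use the following facts~\cite[Subsection 2.8]{bt}. The $k$-bimodule $E_p$ lives in weights $\geq p$, and its component of weight $p$ is $W_p$. The inclusions $W_p\subseteq E_p$ make $K(A)$ a subcomplex of $P(A)$. We have $E_p=W_p$ for $p\leq2$, and $A$ is Koszul if and only if $E_p=W_p$ for all $p$.

\subsection{The conjecture of Berger and Taillefer}

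We prove slightly more than Theorem~\ref{cy}\,\textit{(i)}. The argument uses the self-duality of the minimal resolution, as is customary for Artin-Schelter regular algebras (see~\cite{rr}).

\begin{Te}\label{conj}
Let $A$ be an $n$-Calabi-Yau quadratic quiver algebra. Assume that $A$ is $n$-Kc-Calabi-Yau, or that $\Q$ is connected and $W_n\neq0$. Then $A$ is Koszul.
\end{Te}

\begin{proof}
Since $A$ is smooth, $\bigoplus_pE_p\cong\Tor^{A^e}_\bullet(k\ot k,A)$ is finite dimensional. So $P^\vee=\Hom_{A^e}(P(A),A^e)$ is a bounded minimal complex of graded projective bimodules, with terms $A\ot_kE_p^*\ot_kA$. Its only cohomology is a graded bimodule $U$ in degree $n$, which is isomorphic to $A$ as an ungraded bimodule. By Nakayama's lemma, the last non-zero term of a minimal complex has non-zero cohomology. Hence $E_p=0$ for $p>n$, and $P^\vee$ is a minimal graded resolution of $U$. In particular,
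\[E_n^*\cong U/(A_+U+UA_+)\cong k.\]

We claim that $E_n=W_n$. Under the first hypothesis, $\dim W_n=|\Q_0|=\dim E_n$ by Theorem~\ref{main}. Under the second, let $u\in U$ correspond to $1\in A$. Its homogeneous components $u_t$ commute with $A$, so they correspond to central elements of $A$ with sum $1$. As $\Q$ is connected, the weight zero component of a central element is a scalar. This scalar is non-zero for some $t$, and then the $e_iu_t$ span $U/(A_+U+UA_+)$. So $E_n$ lives in a single weight, which is $n$ because $W_n\neq0$. This proves the claim.

Thus $U$ is generated in weight $-n$. In a minimal resolution, the least weight of the generators increases strictly at each step. So $E_{n-r}^*$ lives in weights $\geq r-n$, that is, $E_{n-r}$ lives in weights $\leq n-r$. Therefore $E_p=W_p$ for all $p$.
\end{proof}

\subsection{A smooth Kc-Calabi-Yau algebra which is not Koszul}

We prove Theorem~\ref{cy}\,\textit{(ii)}. The quadratic dual of our example is a trivial extension. Such extensions describe the duals of higher preprojective algebras~\cite{gi,guo}, and they are used in~\cite{mss} and, starting from flag complexes, in~\cite{dv} to construct quadratic Gorenstein rings. The next lemma is an analogue for monoids of a computation of Jensen and Meier~\cite{jm}.

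Let $\Sigma$ be a flag piecewise linear triangulation of the solid torus, for instance a barycentric subdivision. Let $\Lambda$ be the algebra generated by the vertices of $\Sigma$, with relations $vv'=v'v$ for the edges $\{v,v'\}$. It is Koszul~\cite{fr}. Its dual $C=\Lambda^!$ is the exterior face algebra, with basis the products $v_\sigma^\vee$ indexed by the faces $\sigma$, including the empty face. So $C$ has top degree $4$. Consider the complex of free left $\Lambda$-modules $L^j=\Lambda\ot C_j$, with differential $m\ot\eta\mapsto\sum_vmv\ot\eta v^\vee$.

\begin{Lm}\label{links}
We have $H^j(L)=0$ for $j\neq2,4$. The module $H^2(L)$ is free on the class of one cocycle belonging to $\Lambda_2\ot C_2$.
\end{Lm}

\begin{proof}
The algebra $\Lambda$ has a basis of monomials, which form a cancellative monoid. Write $v_\rho$ for the product of the vertices of a face $\rho$. Let $\tau$ be a face, and let $m$ be a monomial that is not divisible on the right by any vertex of $\tau$. The elements $mv_\rho\ot v_\tau^\vee v_\rho^\vee$, for $\rho$ in the link of $\tau$, span a subcomplex $L(m,\tau)$. It is the augmented cochain complex of this link, with the reduced cohomology $\tilde H^{i}$ placed in degree $|\tau|+i+1$.

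Up to sign, each basis element $m'\ot v_\sigma^\vee$ occurs exactly once in this way: $\rho$ must be the set of vertices of $\sigma$ dividing $m'$ on the right, and $\tau=\sigma\setminus\rho$. So $L$ is the direct sum of the $L(m,\tau)$.

For $\tau\neq\emptyset$, the link is a ball or a sphere of dimension $3-|\tau|$, so it contributes only to $H^4(L)$. For $\tau=\emptyset$, every monomial $m$ is allowed and $L(m,\emptyset)=m\cdot L(1,\emptyset)$. The reduced cohomology of $\Sigma$ is $\tilde H^1(\Sigma)=\ff$, whence the result.
\end{proof}

Let $N=C^*$, graded by $N_{5-p}=C_p^*$, with $(\xi\varphi\xi')(\eta)=\varphi(\xi'\eta\xi)$. Let $B=C\oplus N$ be the trivial extension, in which $N^2=0$.

\emph{The algebra $B$ is quadratic.} Let $R_C=\Lambda_2^*$ be the space of relations of $C$. The spaces $\Tor_0^C(\ff,N)$ and $\Tor_1^C(\ff,N)$ are computed by the complex $R_C\ot N\to C_1\ot N\to N$. Its dual is the part $C\to\Lambda_1\ot C\to\Lambda_2\ot C$ of $L$. By Lemma~\ref{links}, $L$ is exact at $\Lambda_0\ot C_j$ and at $\Lambda_1\ot C_j$ for $j\neq4$. So the left $C$-module $N$ is generated by $N_1$, with relations in $C_1\ot N_1$.

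In particular $N_1C_1\subseteq C_1N_1$. The quadratic relations of $B$ therefore allow us to move all the generators from $N_1$ to the right of a word. They include $N_1N_1=0$ and the presentations of $C$ and of the left module $N$, so they define $B$.

Let $A$ be the quadratic algebra with $A^!=B$. The algebra $B$ is symmetric for the form $\varphi\mapsto\varphi(1)$ on $B_5=N_5$, and $p(5-p)$ is always even. By Theorem~\ref{main}, $A$ is $5$-Kc-Calabi-Yau.

\emph{The algebra $A$ is free as a right $\Lambda$-module.} It is generated by $\Lambda_1$ and $N_1^*=C_4$. Its relations, which are dual to the product $B_1\ot B_1\to B_2$, are those of $\Lambda$ and the elements $\sum_v(v\ot\eta v^\vee+v^\vee\eta\ot v)$ for $\eta\in C_3$. So $A$ is the tensor algebra $T_\Lambda(M)$ of the bimodule $M=H^4(X)$, where $X^j=\Lambda\ot C_j\ot\Lambda$ has the differential
\[m\ot\eta\ot m'\longmapsto\sum_v\bigl(mv\ot\eta v^\vee\ot m'+(-1)^{j+1}m\ot v^\vee\eta\ot vm'\bigr).\]
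We have $X\ot_\Lambda\ff=L$. Since $X^3\to X^4$ is a free presentation of the right module $M$, and the image of $X^2$ lies in its kernel, $\Tor_1^\Lambda(M,\ff)$ is a quotient of $H^3(L)=0$. Hence the graded right module $M$ is free, and so is $A$.

\emph{The minimal resolution of $\ff$ over $A$.} Put $Y=M\ot_\Lambda\ff=H^4(L)$. Add to $L^1$ one free generator, mapped to the cocycle of Lemma~\ref{links}. By that lemma, the result is a minimal resolution of $Y$ of length $4$ by finitely generated free modules, and it is not linear. The Koszul complex of $\Lambda$ is a minimal resolution of $\ff$ of length $4$. Both remain exact after applying $A\ot_\Lambda-$.

From $A=\Lambda\oplus(A\ot_\Lambda M)$ we get an exact sequence of left $A$-modules
\[0\to A\ot_\Lambda Y\to A\ot_\Lambda\ff\to\ff\to0.\]
Lift the first map to the two induced resolutions, respecting the weight and the tensor degree in $M$. The generators of the two resolutions have tensor degrees $1$ and $0$ respectively, so the lift has its coefficients in $A_+$. Its cone is therefore the minimal resolution of $\ff$ over $A$. This resolution has length $5$, its terms are finitely generated, and it is not linear. Hence $\bigoplus_pE_p$ is finite dimensional, and $A$ is smooth, of global dimension $5$, and not Koszul. This completes the proof of Theorem~\ref{cy}.\qed

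\subsection{The Koszul Poincar\'e lemma}

The \emph{total weight} of a chain in $A_m\ot_{k^e}W_p$ is $m+p$. It is preserved by $b^K$ and by $\me_A\capk-$. We deform the Koszul differential and bound the generic homology by the higher homology. The same device is used in topology for homology with local coefficients~\cite{ps}.

\begin{Te}\label{bound}
Let $A$ be a quadratic quiver algebra which is not Koszul. Put $E'_p=E_p/W_p$, and let $t$ be the least weight in which some $E'_p$ is non-zero. Then, for every $p$, the component of total weight $t$ of $\HK_p^{hi}(A)$ has dimension at least $\sum_i\dim e_i(E'_{p+1})_te_i$.
\end{Te}

\begin{proof}
Let $\lambda$ be an indeterminate. Let $A_\lambda$ be the bimodule $A\ot\ff[\lambda]$, with the usual left action and with the right action $m\cdot a=\lambda^jma$ for $a\in A_j$. Denote by $F\subseteq G$ the components of total weight $t$ of $A_\lambda\ot_{A^e}K(A)$ and $A_\lambda\ot_{A^e}P(A)$. They are bounded complexes of free $\ff[\lambda]$-modules of finite rank. By the choice of $t$,
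\[(G/F)_p=\ff[\lambda]\ot\bigoplus_ie_i(E'_p)_te_i,\]
and the differential of $G/F$ vanishes because $P(A)$ is minimal.

At $\lambda=0$, the right action on $A_\lambda$ factors through $k$. So $G/\lambda G$ is the component of weight $t$ of $\bigoplus_ie_i(k\ot_AP(A))e_i$. This is exact, since $k\ot_AP(A)$ is a resolution of $k$ and $t>0$. The rank of a matrix over $\ff(\lambda)$ is at least its rank at $\lambda=0$, so $G\ot_{\ff[\lambda]}\ff(\lambda)$ is exact too. The long exact sequence then gives
\begin{equation}\label{generic}
\operatorname{rank}H_p(F)=\sum_i\dim e_i(E'_{p+1})_te_i.
\end{equation}

Now put $u=\lambda-1$. The differential of $F$ is $b^K+ud'$, where $d'(a\ot x_1\dots x_p)=ax_1\ot x_2\dots x_p$. So $H(F/uF)$ is the component of total weight $t$ of $\HK_\bullet(A)$, and $d'$ induces on it the Bockstein operator associated with $F/u^2F$. By \eqref{fund}, $d'$ agrees with $\me_A\capk-$ on cycles. Thus the homology of the Bockstein operator is the component of total weight $t$ of $\HK^{hi}_\bullet(A)$.

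Over the discrete valuation ring $\mathcal O=\ff[\lambda]_{(u)}$, the complex $F$ becomes a direct sum of complexes $\mathcal O\xrightarrow{u^r}\mathcal O$, with $r\geq0$, and of copies of $\mathcal O$ placed in a single degree. There are $\operatorname{rank}H_p(F)$ such copies in degree $p$, and each contributes one dimension to the homology of the Bockstein operator. We conclude by \eqref{generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poincare}]
Suppose that $A$ has one vertex and is not Koszul. Then $(E'_{p+1})_t\neq0$ for some $p\geq2$, so $\HK_p^{hi}(A)\neq0$ by Theorem~\ref{bound}. The converse in characteristic zero is proved in~\cite[Section 6]{bls}.
\end{proof}

The hypothesis of one vertex is necessary. For $\car\ff\neq2$, the preprojective algebra of type $\mathrm A_4$ is not Koszul, yet it has no higher homology in positive degrees~\cite[Subsection 6.1]{bt}.

\begin{Cr}
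Let $A$ be an $n$-Kc-Calabi-Yau algebra with one vertex, in characteristic zero. Then $A$ is $n$-Calabi-Yau if and only if $\HK^p_{hi}(A)=0$ for all $p\neq n$.
\end{Cr}

\begin{proof}
By Theorems~\ref{main} and~\ref{poincare}, the vanishing condition means that $A$ is Koszul. A Koszul $n$-Kc-Calabi-Yau algebra is $n$-Calabi-Yau since $K(A)$ resolves $A$, and the converse is Theorem~\ref{conj}.
\end{proof}

\section{Symmetry of the Koszul products}\label{sec:sym}

\subsection{Symmetry in low dimensions}

For any quadratic quiver algebra $A$ and any bimodule $M$, we have by~\cite[Proposition 2.8]{bt}
\begin{equation}\label{low}
[\alpha,\beta]_\smile=0\quad\text{for }\alpha\in\HK^p(A,M)\text{ with }p\leq1,\text{ and }\beta\in\HK^\bullet(A).
\end{equation}
Duality carries this to the other end of the complex.

\begin{Po}\label{top}
Let $A$ be $n$-Kc-Calabi-Yau, and let $\alpha\in\HK^p(A,M)$ and $\beta\in\HK^q(A)$. If $p+q\geq n-1$, then $[\alpha,\beta]_\smile=0$.
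\end{Po}

\begin{proof}
We use the cup-cap duality of~\cite{bs}, whose short proof we give for quivers. Let $M^*$ be the dual bimodule. The map $\ev:M\ot_AM^*\to\ff$, $m\ot\mu\mapsto\mu(m)$, satisfies $\ev(ay)=\ev(ya)$ for $a\in A$. The pairing $(z,\varphi)=\ev(z\capk\varphi)$ identifies $C^r(M^*)$ with the dual of $C_r(M)$, and hence $\HK^r(A,M^*)$ with the dual of $\HK_r(A,M)$.

Let $g\in C^q(A)$, $z\in C_{q+r}(M)$ and $\varphi\in C^r(M^*)$. For a $q$-chain $y$ with coefficients in $M\ot_AM^*$, we have $\ev(g\capk y)=(-1)^q\ev(y\capk g)$. Associativity then gives $(g\capk z,\varphi)=(-1)^q(z,\varphi\cupk g)$ and $(z\capk g,\varphi)=(z,g\cupk\varphi)$. Therefore
\begin{equation}\label{cupcap}
([g,z]_\frown,\varphi)=(-1)^q(z,[\varphi,g]_\smile).
\end{equation}
By \eqref{low}, it follows that $[\beta,\gamma]_\frown=0$ for all $\gamma\in\HK_{q+r}(A,M)$ with $r\leq1$. Take $\gamma=\theta_M(\alpha)$, so that $r=n-p-q\leq1$. By \eqref{lin}, $\theta_M([\alpha,\beta]_\smile)=\pm[\beta,\gamma]_\frown=0$.
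\end{proof}

If $n\leq3$, every $p$ satisfies $p\leq1$ or $p\geq n-1$. So $\HK^\bullet(A,M)$ is graded symmetric, and so is $\HK_\bullet(A,M)$ by duality. If $n\leq5$ and $M=A$, then \eqref{low} applies to either argument and leaves only the case $p,q\geq2$, where $p+q\geq n-1$. This proves the positive assertions of Theorem~\ref{sym}. It remains to construct three examples. Tensoring the first and the third with polynomial algebras gives examples in all higher dimensions, by Subsection~\ref{constr} and the K\"unneth formula.

\subsection{A non-symmetric bimodule in dimension 4}

Let $\Lambda$ be the preprojective algebra of type $\mathrm A_3$, with arrows $a:0\to1$ and $b:1\to2$, and relations
\[\sigma_0=-a^*a,\qquad\sigma_1=aa^*-b^*b,\qquad\sigma_2=bb^*.\]
The element $\pi=aa^*=b^*b$ is non-zero and is annihilated by every arrow on both sides. Put
\[\eta=\pi\ot\sigma_1\ot e_1+e_1\ot\sigma_1\ot\pi+a\ot\sigma_0\ot a^*+b^*\ot\sigma_2\ot b\in K(\Lambda)_2.\]
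The differentials of the four terms are
\begin{gather*}
\pi\ot a\ot a^*-\pi\ot b^*\ot b,\qquad a\ot a^*\ot\pi-b^*\ot b\ot\pi,\\
-\pi\ot a\ot a^*-a\ot a^*\ot\pi,\qquad\pi\ot b^*\ot b+b^*\ot b\ot\pi,
\end{gather*}
so $\eta$ is a cycle. As $K(\Lambda)_3=0$, the class of $\pi\eta=\pi\ot\sigma_1\ot\pi$ is non-zero.

Grade $\Lambda\ot\Lambda$ by $\zz/3$, giving degree $1$ to the starred arrows of the first factor, degree $-1$ to those of the second, and degree $0$ to the other arrows. The volume form has degree $0$, so the covering $A$ is $4$-Kc-Calabi-Yau. The element $\pi\ot\pi$ has degree $0$. Its lift $u$ at the vertex $v=(1,1,0)$ lies in $e_vAe_v$ and is annihilated by all arrows, so it is central.

The class $\eta\ot e_1\in H_2(K(\Lambda))\ot\Lambda\subseteq H_2(K(\Lambda\ot\Lambda))$ has degree $2$. It therefore lifts to a class $y\in e_vH_2(K(A))e_{v'}$ with $v'\neq v$. Then $yu=0$, whereas $uy$ lifts $\pi\eta\ot\pi\neq0$. Under the identification $H_2(K(A))\cong\HK_2(A,A^e)$, the two cap actions of the central element $u$ are the left and right multiplications by $u$. So $\HK_2(A,A^e)\cong\HK^2(A,A^e)$ is not symmetric, and Theorem~\ref{sym}\,\textit{(i)} is proved.

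This example also shows that the symmetry of the action of the centre, asserted in passing in~\cite[Subsection 2.3]{bt}, does not hold for all quadratic algebras and all coefficients.

\subsection{A non-commutative cup product with one vertex}

Let $A$ have the sixteen generators $s_1,s_2,s'_1,s'_2$, for $s\in\{a,b,u,v\}$, and the twelve relations
\[r_s=s_1s_1'-s_2s_2',\qquad a_i'v_i,\qquad u_i'b_i,\qquad u_i'v_j\qquad(i,j\in\{1,2\}).\]
In each relation, primed and unprimed letters alternate. So an element of $W_3$ has the form $\sum_sr_sy_s+\sum_sy'_sr_s$, where $y_s$ is a combination of unprimed letters and $y_s'$ is a combination of primed letters. The conditions are $s_i'y_s\in R$ and $y_s's_i\in R$ for all $s$ and for both values of $i$. Hence $W_3$ has the basis
\[r_uv_1,\quad r_uv_2,\quad u_1'r_v,\quad u_2'r_v.\]
In particular $r_ur_v\in W_4$, and no word occurring in an element of $W_4$ begins with $v_1$ or $v_2$.

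In $A$, put $\bar a=a_1a_1'=a_2a_2'$ and $\bar b=b_1b_1'=b_2b_2'$. Then $\bar av_j=a_ja_j'v_j=0$ and $u_i'\bar b=u_i'b_ib_i'=0$. Define $2$-cochains by $f(r_u)=\bar a$ and $g(r_v)=\bar b$, with value $0$ on the other listed relations. On the basis of $W_3$, the only values of $b_K(f)$ and $b_K(g)$ that are not trivially zero are $\bar av_j$ and $-u_i'\bar b$. So $f$ and $g$ are cocycles. We have
\[g\cupk f=0\qquad\text{and}\qquad(f\cupk g)(r_ur_v)=\bar a\bar b.\]

Let $\chi:A\to\ff$ be the algebra morphism sending the letters of types $a$ and $b$ to $1$, and those of types $u$ and $v$ to $0$. The value of any coboundary on $r_ur_v$ lies in $\sum_jAv_j'+\sum_iu_iA$, on which $\chi$ vanishes. As $\chi(\bar a\bar b)=1$, the class of $f\cupk g$ is non-zero. This proves Theorem~\ref{sym}\,\textit{(ii)}.

The same computation applies to $\chi\circ f$, with coefficients in the one dimensional bimodule defined by $\chi$. By \eqref{cupcap}, the cap action on the Koszul homology of this bimodule is not graded symmetric.

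\subsection{A non-commutative cup product in dimension 8}

Assume that $\car\ff\neq2$. Let $\Lambda$ be the preprojective algebra of type $\mathrm D_4$, with arrows $a_i:i\to0$ for $i=1,2,3$, and put $c_i=a_ia_i^*$. The relations are $a_i^*a_i=0$ and $c_1+c_2+c_3=0$. The algebra $e_0\Lambda e_0$ is the exterior algebra on $c_1$ and $c_2$, and $\pi=c_1c_2$ is annihilated by all arrows. Declare the $a_i$ odd and the $a_i^*$ even. Then the volume form $\omega$ is odd, and the component $\Lambda_4$ of top weight is even.

Let $\phi$ be the linear form on $\Lambda$, supported in weight $4$, such that $\phi(c_ic_j)=\phi(a_j^*c_ia_j)$ is the coefficient of $\pi$ in $c_ic_j$. Since $c_ic_j=-c_jc_i$, we have
\begin{equation}\label{trace}
\phi(xa)=(-1)^{|x|}\phi(ax)\quad\text{for all arrows $x$ and all }a\in\Lambda.
\end{equation}
Let $t\in e_0\Lambda_2^!e_0$ satisfy $\langle t,\omega\rangle=1$. It is odd.

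Apply Lemma~\ref{tensor} to four copies of $\Lambda$, with $c_{jl}=1$ exactly when $j-l$ is odd. We obtain an $8$-Kc-Calabi-Yau algebra $A$. After multiplying the $p$-cochains by $(-1)^{p(p-1)/2}$, we can identify $\tilde A$ with the subalgebra of $A^!\ot A$ spanned by the $\xi\ot a$ where $\xi$ and $a$ have the same endpoints. Then $\me_A=\sum_{j=1}^4\me_j$, where $\me_j$ is the sum of the $x^\vee\ot x$ over the arrows coming from the $j$th factor. Listing the four factors in order, define the $2$-cochains
\[f=\sum_i(e_0,t,e_0,e_i)\ot(\pi,e_0,\pi,e_i),\qquad g=\sum_i(t,e_0,e_i,e_0)\ot(e_0,\pi,e_i,\pi).\]
For $j=1,2,3$ we have $\me_jf=f\me_j=0$, because $\pi$ and $t$ are annihilated by the generators of positive degree. Moreover $\me_4f=f\me_4$, because $\pi$ is even and $c_{24}=0$. So $f$ is a cocycle by \eqref{fund}, and likewise $g$. Since $t$ is odd and $c_{12}=1$,
\[gf=(t,t,e_0,e_0)\ot(\pi,\pi,\pi,\pi)=-fg.\]

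It remains to see that $gf$ is not a coboundary. Let $\epsilon$ be the linear form on $\Lambda^!$ giving the coefficient of $e_0$, and extend $\omega$ by zero outside degree $2$. Consider the linear form
\[\Phi=(\omega\ot\omega\ot\epsilon\ot\epsilon)\ot\phi^{\ot4}\]
on $\tilde A$. It satisfies $\Phi(gf)=1$. Let $h=(\xi_1,\dots,\xi_4)\ot(y_1,\dots,y_4)$ be a homogeneous $3$-cochain. Clearly $\Phi(\me_jh+h\me_j)=0$ for $j=3,4$.

For $j=1$, we need only consider the case where $\xi_1,\dots,\xi_4$ have degrees $1,2,0,0$ and where $y_2,y_3,y_4$ are even. Moving $x^\vee$ past the odd element $\xi_2$ gives the sign $(-1)^{|x|}$, and $\langle\xi_1x^\vee,\omega\rangle=-\langle x^\vee\xi_1,\omega\rangle$. So $\Phi(\me_1h+h\me_1)$ is a multiple of
\[\sum_x\langle x^\vee\xi_1,\omega\rangle\bigl(\phi(xy_1)-(-1)^{|x|}\phi(y_1x)\bigr),\]
which is zero by \eqref{trace}. The case $j=2$ is the same, with $x^\vee$ moving past $\xi_1$. Thus $\Phi$ vanishes on coboundaries, and the class of $gf-fg=2gf$ is non-zero. This completes the proof of Theorem~\ref{sym}.\qed

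\begin{thebibliography}{99}

\bibitem{bls} R. Berger, T. Lambre and A. Solotar, Koszul calculus, \emph{Glasg. Math. J.} 60 (2018) 361--399.

\bibitem{bm} R. Berger and J. Maillard, Calabi-Yau property in derived Koszul calculus, arXiv:2505.19921.

\bibitem{bs} R. Berger and A. Solotar, A cup-cap duality in Koszul calculus, arXiv:2007.00627.

\bibitem{bt} R. Berger and R. Taillefer, Koszul calculus of preprojective algebras, \emph{J. London Math. Soc.} (2) 102 (2020) 1241--1292; arXiv:1905.07906.

\bibitem{bsw} R. Bocklandt, T. Schedler and M. Wemyss, Superpotentials and higher order derivations, \emph{J. Pure Appl. Algebra} 214 (2010) 1501--1522.

\bibitem{bcl} M. Booth, J. Chuang and A. Lazarev, Nonsmooth Calabi-Yau structures for algebras and coalgebras, arXiv:2502.12162.

\bibitem{dv} A. D'Al\`i and L. Venturello, Koszul Gorenstein algebras from Cohen-Macaulay simplicial complexes, \emph{Int. Math. Res. Not.} (2023) 4998--5045.

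\bibitem{fr} R. Fr\"oberg, Determination of a class of Poincar\'e series, \emph{Math. Scand.} 37 (1975) 29--39.

\bibitem{vg} V. Ginzburg, Calabi-Yau algebras, arXiv:math/0612139.

\bibitem{gi} J. Grant and O. Iyama, Higher preprojective algebras, Koszul algebras, and superpotentials, \emph{Compos. Math.} 156 (2020) 2588--2627.

\bibitem{guo} J. Y. Guo, On trivial extensions and higher preprojective algebras, arXiv:1902.04772.

\bibitem{hr} J. Holstein and M. Rivera, Koszul duality and Calabi-Yau structures, arXiv:2410.03604.

\bibitem{jm} C. Jensen and J. Meier, The cohomology of right-angled Artin groups with group ring coefficients, \emph{Bull. London Math. Soc.} 37 (2005) 711--718.

\bibitem{mss} M. Mastroeni, H. Schenck and M. Stillman, Quadratic Gorenstein rings and the Koszul property I, \emph{Trans. Amer. Math. Soc.} 374 (2021) 1077--1093.

\bibitem{ps} S. Papadima and A. I. Suciu, The spectral sequence of an equivariant chain complex and homology with local coefficients, \emph{Trans. Amer. Math. Soc.} 362 (2010) 2685--2721.

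\bibitem{rr} M. L. Reyes and D. Rogalski, Graded twisted Calabi-Yau algebras are generalized Artin-Schelter regular, \emph{Nagoya Math. J.} 245 (2022) 100--153.

\bibitem{smith} S. P. Smith, Some finite dimensional algebras related to elliptic curves, \emph{CMS Conf. Proc.} 19 (1996) 315--348.

\bibitem{vdb:pot} M. Van den Bergh, Calabi-Yau algebras and superpotentials, \emph{Selecta Math. (N.S.)} 21 (2015) 555--603.

\end{thebibliography}

\end{document}
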